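\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\bigskip}

\title{Homeostasis and Chaos in a Structured Population Model\\ of Cell Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of the transport model of cell differentiation due to Doumic, Marciniak-Czochra, Perthame and Zubelli, in which a single monotone signal regulates self-renewal and the speed of maturation. If the proliferation rate is a convex nondecreasing function of maturation time, we prove that the positive steady state is globally asymptotically stable, whatever the length of the lineage and the lifespan of mature cells. If the rate is merely increasing, the dynamics can be arbitrary. Every flow on a closed manifold appears, up to a small $C^1$ error, as the amplitude modulation of the cell counts on an attracting invariant manifold. In particular there are chaotic attractors, and they can coexist with a stable steady state. Every smooth positive nondecreasing profile is a limit of such profiles in $C^{1,\beta}$ for $\beta<1$, and this fails for $\beta=1$. We also show that the multi-compartmental model of Marciniak-Czochra {\it et al.} realizes the same arbitrary dynamics.
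\end{abstract}

\tableofcontents

\section*{Introduction}

Renewing tissues such as blood are organized in lineages. A small pool of stem cells maintains itself and feeds a sequence of progenitors, which multiply while they mature and finally replace the functional cells. Cytokines match supply to demand: when mature cells are abundant, the signal is weak and self-renewal decreases. Usually this keeps the cell counts constant. In disorders such as cyclic neutropenia it does not. One would like to know which properties of a lineage guarantee a return to equilibrium after any perturbation, and what can happen without them.

Two standard descriptions of this feedback are the multi-compartmental model of Marciniak-Czochra {\it et al.}~\cite{MC} and its continuous counterpart, introduced by Doumic, Marciniak-Czochra, Perthame and Zubelli \cite{DMPZ}; see \cite{BFGM} for a stochastic derivation of models of the second type. With two compartments the positive steady state is globally stable \cite{GMNV}. With three it can lose stability in a Hopf bifurcation \cite{NGMA,KSM}.

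For the continuous model, boundedness and persistence are proved in \cite{DMPZ}. The authors single out nondecreasing proliferation rates as the case of biological interest. For a regulated maturation speed independent of maturity, they show that a constant rate gives linear stability, while a nondecreasing one may give imaginary eigenvalues \cite[Proposition 4.3]{DMPZ}. Later work treats the model as an equation with state-dependent delay, and concerns well-posedness \cite{GW,BGR}, linear stability and numerical bifurcation \cite{GGNS}. We know of no global stability theorem for its positive steady state. Nor do we know of a rigorous result, for either model, on attractors other than steady states and periodic orbits.

We prove two complementary results for nondecreasing proliferation rates. If the rate is convex, every solution with stem cells converges to the positive steady state (Theorem~\ref{th:convex}). Without convexity, the model reproduces any prescribed finite-dimensional dynamics (Theorem~\ref{th:univ}), and so does the discrete model (Theorem~\ref{th:disc}). Thus no classification of Poincar\'e--Bendixson type is possible, and linear stability does not rule out chaos. In contrast with the Mackey--Glass equation \cite{MG}, no hump-shaped feedback function is prescribed. The signal is the Michaelis--Menten law of \cite{MC,DMPZ}.

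Our Lyapunov functional combines the convex kernel argument of Levin and Nohel \cite{LN} with an inequality for monotone nonlinearities in the spirit of Zames and Falb \cite{ZF}. The realization of vector fields on center manifolds goes back to Hale \cite{Hale} and Pol\'a\v cik \cite{Pol}; see \cite{KV} for population models. Closest to our argument are Choi and LeBlanc \cite{CL}, who realize the amplitude equations of multiple Hopf bifurcations in delay equations by choosing the nonlinearity, and Buono and LeBlanc \cite{BL}, who prescribe imaginary eigenvalues. Here the nonlinearity is fixed. The only function at our disposal is a linear kernel, which must stay positive and keep the rest of the spectrum stable. We control the nonlinear terms through the values of its Fourier transform at combination frequencies.

Section~\ref{sec:model} recalls the models and reduces the continuous one to an equation with fixed delay. Section~\ref{sec:convex} treats convex profiles, Section~\ref{sec:univ} increasing profiles, and Section~\ref{sec:disc} the discrete model. Section~\ref{sec:final} discusses the scope of the results. The construction of the kernel is given in the Appendix.

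\section{Models of Cell Differentiation}\label{sec:model}

\subsection{Continuous Model}

Let $w$ and $v$ be the numbers of stem and mature cells, and $u(x,t)$ the density of progenitors of maturity $x\in[0,x^*]$. The system analyzed in \cite{DMPZ} is
\begin{equation}\label{model}
\left\{\begin{array}{l}
w'=\alpha(v)w,\\[1mm]
\p_tu+\p_x[g(x,v)u]=p(x)u,\qquad u(0,t)=w(t),\\[1mm]
v'=g(x^*,v)u(x^*,t)-\mu v .
\end{array}\right.
\end{equation}
We take nonnegative continuous data with $u(0,0)=w(0)$, use the uniform norm, and understand solutions along characteristics. We assume that the same signal acts at all stages,
\begin{equation}\label{sep}
g(x,v)=g_0(x)\gamma(v),\qquad \alpha(v)=p(0)\,[1-\gamma(v)],
\end{equation}
where $g_0,p,\gamma$ are positive $C^1$ functions, $\mu>0$, and
\begin{equation}\label{ass}
\gamma'>0,\qquad \gamma(0)<1<\gamma(\infty)<\infty,\qquad v/\gamma(v)\ \text{ is strictly increasing}.
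\end{equation}
In a suitable unit of cell number, the feedback law of \cite{MC,DMPZ} is
\begin{equation}\label{MM}
\gamma(v)=2\Big(1-\frac{a}{1+v}\Big),\qquad \frac12<a<1,
\end{equation}
and it satisfies \eqref{ass}. The choice $g_0=p$ is the maturation rate that \cite{DMPZ} takes from the discrete model, with a self-renewal fraction $a$ independent of $x$. The choice $g_0\equiv p(0)$ is that of \cite[Proposition 4.3]{DMPZ}.

There is one positive steady state $(\bar w,\bar u,\bar v)$, given by $\gamma(\bar v)=1$, $(g_0\bar u)'=p\bar u$, $g_0(x^*)\bar u(x^*)=\mu\bar v$ and $\bar w=\bar u(0)$. We measure maturity by the time needed to reach it at this state, and define the \emph{proliferation profile} $P$ by
\[
T=\int_0^{x^*}\frac{dx}{g_0},\qquad y=\frac1T\int_0^x\frac{dx'}{g_0}\in[0,1],\qquad P(y)=p(x).
\]
Every $T>0$ and every positive profile $P$ occur for both choices of $g_0$: set $dx=Tg_0\,dy$. The profile is convex when $p$ is convex if $g_0\equiv p(0)$, and when $p^2$ is convex if $g_0=p$.

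\subsection{Reduction to a Fixed Delay}

As is classical for threshold delays \cite{Smith}, we use the time $\tau=\int_0^t\gamma(v)\,dt'$. Set
\[
U(y,\tau)=\frac{u(x,t)}{\bar u(x)},\qquad \phi(v)=1-\frac1{\gamma(v)},\qquad d(v)=\frac{\mu v}{\gamma(v)},\qquad \bar d=d(\bar v).
\]
Both $\phi$ and $d$ are strictly increasing, and $\phi(\bar v)=0$. System \eqref{model} becomes
\begin{equation}\label{semilin}
\p_\tau U+\tfrac1T\p_yU=-P(y)\phi(v)U,\quad \p_\tau U(0,\tau)=-P(0)\phi(v)U(0,\tau),\quad v_\tau=\bar d\,U(1,\tau)-d(v).
\end{equation}
This system is semilinear and $\phi$ is bounded. Hence solutions are global, nonnegative, and depend continuously on the data.

\begin{lemma}\label{lem:red}
Let $w(0)>0$ and $z(\tau)=\ln U(1,\tau)$. For $\tau\ge T$,
\begin{equation}\label{recon}
\ln U(y,\tau)=z(\tau)+I(1,\tau)-I(y,\tau),\quad I(y,\tau)=\int_0^{Ty}\big[P(y-\tfrac sT)-P(0)\big]\phi(v(\tau-s))\,ds,
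\end{equation}
and
\begin{equation}\label{dde}
z_\tau=-P(1)\phi(v)+\int_0^1P'(1-r)\,\phi(v(\tau-Tr))\,dr,\qquad v_\tau=\bar d\,e^z-d(v).
\end{equation}
Conversely, \eqref{recon} takes solutions of \eqref{dde} to solutions of \eqref{semilin}. If $P\in C^2$ and $P'(0)>0$, the map from $(z(\tau),v|_{[\tau-T,\tau]})$ to $(U(\cdot,\tau),v(\tau))$ is injective, and so is its differential.
\end{lemma}

\pf Integration along characteristics gives $\ln U(y,\tau)=\ln U(0,\tau)-I(y,\tau)$, which is \eqref{recon}. Moreover
\[
\p_\tau I(1,\tau)=[P(1)-P(0)]\phi(v)-\int_0^1P'(1-r)\phi(v(\tau-Tr))\,dr,
\]
so the equation for $z$ is equivalent to the equation for $U(0,\tau)$. This also gives the converse. Finally, $U$ determines $I(\cdot,\tau)$. Two differentiations in $y$ give a Volterra equation of the second kind for the history of $\phi(v)$. It determines this history, and then $z$. The same argument applies to the differential. \qed

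Every solution of \eqref{model} with $w(0)>0$ is thus described by \eqref{dde} after a bounded time. Under the last assumption of the lemma, a compact attracting invariant manifold of \eqref{dde} embeds as one of \eqref{model}.

\subsection{Discrete Model}

In the model of \cite{MC} with regulated self-renewal, $u_0$ counts stem cells and $u_1,\dots,u_N$ count progenitors. With the signal $s=1/(1+v)$, it reads
\begin{equation}\label{disc}
\left\{\begin{array}{l}
u_0'=(2a_0s-1)p_0u_0,\\[1mm]
u_j'=(2a_js-1)p_ju_j+2(1-a_{j-1}s)p_{j-1}u_{j-1},\qquad 1\le j\le N,\\[1mm]
v'=2(1-a_Ns)p_Nu_N-\mu v .
\end{array}\right.
\end{equation}
If $\frac12<a_0<1$ and $0<a_j<a_0$ for $j\geq1$, it has one positive steady state, and $\bar v=2a_0-1$.

\section{Global Stability for Convex Profiles}\label{sec:convex}

\begin{theorem}\label{th:convex}
Assume \eqref{sep}--\eqref{ass}, and let $P$ be nondecreasing and convex. Then, for all $T,\mu>0$, the positive steady state of \eqref{model} is Lyapunov stable and attracts every solution with $w(0)>0$.
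\end{theorem}

\pf The kernel $K(s)=T^{-1}P'(1-s/T)$ is nonnegative and nonincreasing on $[0,T]$. Write $v_s=v(\tau-s)$. The first equation of \eqref{dde} is
\[
z_\tau=-P(0)\phi(v)-\int_0^TK(s)[\phi(v)-\phi(v_s)]\,ds .
\]
We introduce the nonnegative functions
\[
W(v,v^*)=\int_{v^*}^v[\phi(r)-\phi(v^*)]\,dr,\qquad Q(v)=\int_{\bar v}^v[d(r)-\bar d\,]\,\phi'(r)\,dr,
\]
and the functional $H=H_0+H_1+H_2$, where
\begin{gather*}
H_0=\bar d\,(e^z-1-z)+P(0)W(v,\bar v),\\
H_1=\int_0^TK(s)W(v,v_s)\,ds,\qquad H_2=\int_0^TK(s)\int_0^sQ(v_r)\,dr\,ds .
\end{gather*}
Since $\bar d(e^z-1)=v_\tau+d(v)-\bar d$, we have
\[
\frac{dH_0}{d\tau}=-P(0)\phi(v)[d(v)-\bar d\,]-\big(v_\tau+d(v)-\bar d\,\big)\int_0^TK(s)[\phi(v)-\phi(v_s)]\,ds .
\]
Next, $\p_\tau[W(v,v_s)]=[\phi(v)-\phi(v_s)]v_\tau-\p_s[W(v,v_s)]$, and
\[
\int_0^TK(s)\,\p_s[W(v,v_s)]\,ds=K(T)W(v,v_T)-\int_0^TW(v,v_s)\,dK(s)\ge0 .
\]
This is where convexity is used. Since $d$ and $\phi$ increase, we also have $Q(v)-Q(v_s)\le[d(v)-\bar d\,][\phi(v)-\phi(v_s)]$. Therefore
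\[
\frac{dH_1}{d\tau}\le v_\tau\int_0^TK[\phi(v)-\phi(v_s)]\,ds,\qquad
\frac{dH_2}{d\tau}\le[d(v)-\bar d\,]\int_0^TK[\phi(v)-\phi(v_s)]\,ds .
\]
Adding the three relations gives
\begin{equation}\label{diss}
\frac{dH}{d\tau}\le-P(0)\,\phi(v)\,[d(v)-\bar d\,]\le0,\qquad \tau\ge T .
\end{equation}
The bound on $H_0$ shows that $z$ and $v$ are bounded, hence Lipschitz continuous in $\tau$. The middle term of \eqref{diss} is then integrable and uniformly continuous, so $v\to\bar v$. As $v_\tau$ is uniformly continuous, $v_\tau\to0$, and thus $z\to0$. By \eqref{recon}, $U\to1$ uniformly.

For data near the steady state, $H(T)$ is small by continuous dependence. Then $z$ and $v-\bar v$ remain small, and so does $U-1$ by \eqref{recon}. \qed

\section{Arbitrary Dynamics for Increasing Profiles}\label{sec:univ}

Let $X$ be a smooth vector field on a closed Riemannian manifold $M$. We write $\T^n=(\R/2\pi\mathbb Z)^n$ and $\mathbf 1=(1,\dots,1)$.

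\begin{definition}\label{def}
A model \emph{realizes $X$ with accuracy $\ep$} if it has a compact invariant $C^1$ manifold $\M$ of positive states which attracts a neighborhood at an exponential rate, and a diffeomorphism $(\xi,\theta):\M\to M\times\T^n$, such that on $\M$
\begin{gather}
\frac{d\xi}{dt}=\kappa\,[X(\xi)+E_1(\xi,\theta)],\qquad \frac{d\theta}{dt}=\kappa m\,[\mathbf 1+E_2(\xi,\theta)],\label{real1}\\
v=\bar v+\kappa'\Big[\sum_{k=1}^nr_k(\xi)\sin\theta_k+E_0(\xi,\theta)\Big].\label{real2}
\end{gather}
Here $\kappa,\kappa'>0$ and $m\ge1$ are constants, $r:M\to(1,\infty)^n$ is an embedding, $|E_0|<\ep$, and $|E_j|+|\p_\xi E_j|+m|\p_\theta E_j|<\ep$ for $j=1,2$.
\end{definition}

In other words, the number of mature cells is a sum of oscillations whose amplitudes follow the flow of $X$.

\begin{theorem}\label{th:univ}
Assume \eqref{sep} and \eqref{MM}, with any fixed $a\in(\frac12,1)$. Let $P_*\in C^\infty([0,1])$ be positive and nondecreasing, and let $0<\beta<1$. For every $(M,X)$ and every $\ep>0$ there are $T,\mu>0$ and a smooth positive profile $P$ with
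\[
P'>0,\qquad \|P-P_*\|_{C^{1,\beta}}<\ep,
\]
such that System \eqref{model} realizes $X$ with accuracy $\ep$, while its positive steady state is locally exponentially stable.
\end{theorem}

The range of $\beta$ is optimal. If $P_*'>0$ and $P_*''>0$, Theorem~\ref{th:convex} applies to all profiles that are $C^{1,1}$-close to $P_*$.

\begin{corollary}\label{cor:chaos}
Arbitrarily close to $P_*$ in $C^{1,\beta}$ there are increasing profiles for which, with suitable $T$ and $\mu$, the stable steady state coexists with a chaotic attractor $\M$. Every orbit in $\M$ has a positive Lyapunov exponent, and the flow on $\M$ has positive topological entropy.
\end{corollary}

\pf Let $X$ generate an Anosov flow. In the time $\kappa t$ and the local variables $(\xi,\theta/m)$, the field \eqref{real1} is within $O(\ep)$ of $(X,\mathbf 1)$ in $C^1$. A fixed time map of the latter sends the cones around the unstable direction of $X$ strictly into each other and expands their vectors. This persists when $\ep$ is small, with a threshold that depends only on $X$. It gives the positive exponent. A curve tangent to the cones stays tangent to them and is stretched exponentially. It therefore carries exponentially many separated orbit segments, and the entropy is positive. \qed

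We prove Theorem~\ref{th:univ} through four lemmas. We use the following theorem \cite{Fen1,HPS}. Call a closed invariant manifold of a flow \emph{normally attracting} if normal vectors are contracted exponentially, at a rate that dominates any contraction of tangent vectors. Then every $C^1$-close vector field has a unique invariant manifold $C^1$-close to it. This manifold is again normally attracting, and it attracts a neighborhood at an exponential rate.

\subsection{A Polynomial System for the Amplitudes}

The first lemma uses the familiar device of introducing monomials as new variables \cite{Kerner,Plesa}.

\begin{lemma}\label{lem:poly}
Given $(M,X)$ and $\ep>0$, there are $n\ge3$ and polynomials
\begin{equation}\label{f}
f_j(\rho)=f_j^0+\sum_kf_{jk}\rho_k+f_j^{(2)}(\rho),\qquad f_j^{(2)}(\rho)=\sum_{k<l,\ k,l\ne j}f_{jkl}\rho_k\rho_l,\qquad f_j^0<0,
\end{equation}
such that the system $\dot\rho_j=\rho_jf_j(\rho)$, $1\le j\le n$, has a normally attracting manifold $M'\subset(1,\infty)^n$. Moreover, a smooth map $\pi$ defined near $M'$ sends $M'$ diffeomorphically onto $M$, and sends the vector field on $M'$ to one that is $\ep$-close to $X$ in $C^1$.
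\end{lemma}

\pf Embed $M$ in $(3,\infty)^{n_0}$, and extend $X$ to a tubular neighborhood with a strong contraction in the normal directions. Approximate the extension in $C^1$ by a field $(\rho_jY_j)_{j\le n_0}$ with polynomial $Y_j$. This field has a normally attracting manifold as close to $M$ as we wish.

Introduce further variables by relations $\rho_j=\Pi_j(\rho_1,\dots,\rho_{j-1})$, $j>n_0$. First take $\Pi_{n_0+k}=\rho_k-1$ for $k\le n_0$, and then products $\Pi_j=\rho_k\rho_l-1$ with $k<l<j$. These relations define a graph $\Gamma$ over $(3,\infty)^{n_0}$ on which all coordinates exceed $2$. On $\Gamma$ we have $\rho_k^2=\rho_k\rho_{n_0+k}+\rho_k$ for $k\le n_0$. By induction on the degree, finitely many products suffice for each $Y_j$ to agree on $\Gamma$ with an affine function $f_j$ of all the variables. Adding a multiple of $\rho_1-1-\rho_{n_0+1}$, we may assume $f_j(0)<0$.

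For $j>n_0$ let $f_j=J(\Pi_j-\rho_j)$ with $J$ large. This is of the form \eqref{f}, with $f_j^0=-J$. We obtain a slow-fast system with critical manifold $\Gamma$. The linearization of the fast equations along $\Gamma$ is triangular, with diagonal entries $-J\rho_j$. By Fenichel's theorem \cite{Fen2}, a compact part of $\Gamma$ persists as a locally invariant manifold. It attracts at a rate of order $J$, and its vector field is $O(1/J)$-close to $(\rho_jY_j)$ in $C^1$. Hence it contains the required manifold $M'$. For $\pi(\rho)$ we take the point of $M$ nearest to $(\rho_1,\dots,\rho_{n_0})$. \qed

From now on $n$ and $f$ are those given by Lemma~\ref{lem:poly} for the accuracy $\ep/2$.

\subsection{Unfolding of a Degenerate Hopf Point}

Consider an ordinary differential equation, or an equation with fixed delay, which depends smoothly on parameters $(e,\eta)\in\R^{n+n^2}\times\R$ and has a fixed equilibrium. Suppose that at $(e,\eta)=(0,0)$ the eigenvalues with nonnegative real part are $\pm i\omega_1,\dots,\pm i\omega_n$. Suppose also that they are simple, and that $\sum m_k\omega_k\ne0$ for integers with $0<\sum|m_k|\le10$.

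Then there is a locally attracting center manifold of any prescribed finite smoothness, jointly with the parameters. For $\eta=0$ the flow on it has the normal form \cite{DGVW,FM}
\begin{equation}\label{nf}
\dot Z_j=Z_j\Lambda_j(R)+O(|Z|^{10}),\qquad \Lambda_j(R)=\lambda_j+\sum_kA_{jk}R_k+B_j(R)+O(|R|^3).
\end{equation}
Here $Z\in\mathbb C^n$, $R_k=|Z_k|^2$, the $\Lambda_j$ are polynomials, the $B_j$ are quadratic forms, and all coefficients depend on $e$. We call the family \emph{admissible} if the map $e\mapsto(\re\lambda,\re A)$ vanishes at $e=0$ and has an invertible derivative there.

\begin{lemma}\label{lem:unfold}
There is $\ep_1>0$ with the following property. Let an admissible family satisfy, at $e=0$ and for some $\ell>0$,
\begin{equation}\label{target}
|\omega-\mathbf 1|<\ep_1,\qquad |\ell^{-1}\re B-f^{(2)}|<\ep_1 .
\end{equation}
Then there are arbitrarily small $e$ and $\delta>0$ such that, for all sufficiently small $\eta$, the equilibrium is exponentially stable and there is an attracting manifold $\M$ on which \eqref{real1} holds. On $\M$, the difference $\delta^{-1/2}Z_k-r_k(\xi)e^{i\theta_k}$ is as small as we wish if $\ep_1$ is small, where $r_k=\sqrt{\rho_k}\circ(\pi|_{M'})^{-1}$.
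\end{lemma}

\pf First let $\eta=0$. Take a large integer $m$, put $\delta=(2m\ell)^{-1/2}$, and choose $e=O(\delta)$ so that
\[
\re\lambda_j=\ell\delta^2f_j^0<0,\qquad \re A_{jk}=\ell\delta f_{jk}.
\]
The equilibrium is then exponentially stable. Set $Z_j=\sqrt{\delta\rho_j}\,\exp(im\vartheta_j)$, with $\rho$ near $M'$ and $\vartheta\in\T^n$, and divide time by $m$. Equation \eqref{nf} lifts to
\[
\dot\rho_j=\rho_j\Big[f_j^0+\sum_kf_{jk}\rho_k+\ell^{-1}\re B_j(\rho)\Big]+o(1),\qquad \dot\vartheta=\omega+o(1),
\]
where $B$ is taken at $e=0$. The terms $o(1)$ tend to zero in $C^1$ as $m\to\infty$. Indeed, those coming from $\Lambda$ are $O(\delta)$ and independent of $\vartheta$. The remainder in \eqref{nf} contributes $O(m\delta^{9/2})$, with derivatives $O(m^2\delta^{9/2})=O(\delta^{1/2})$.

The lifted field is thus a small perturbation of the fixed field $((\rho_jf_j)_j,\mathbf 1)$, for which $M'\times\T^n$ is normally attracting. For small $\ep_1$ and large $m$ it has a unique invariant manifold nearby. In the coordinates $(\xi,\vartheta)=(\pi(\rho),\vartheta)$, the vector field on this manifold is $C^1$-close to the unperturbed one. By uniqueness the manifold is invariant under the shifts of each $\vartheta_j$ by $2\pi/m$. So it descends to the $Z$-space, and $\theta=m\vartheta$ gives \eqref{real1}. With $m$ fixed, all these properties persist for small $\eta$. Attraction in the whole phase space follows from that of the center manifold. \qed

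\subsection{The Characteristic Equation}

Let $c=1-\frac1{2a}$. After a small change of $P_*$ and a change of the time unit, we may assume $P_*'>0$ and $cP_*(1)=1$. We consider profiles with $cP(1)=1$ and describe them by the kernel
\[
b(r)=cP'(1-r),\qquad b>0,\qquad \int_0^1b=1-cP(0)<1 .
\]
Let $b_*$ be the kernel of $P_*$. Given $L>0$ and a small $\eta>0$, we choose
\[
T=L/\eta,\qquad \mu=\eta^2,\qquad v=\bar v\,(1-\eta\sigma).
\]
Then \eqref{MM} gives $\phi(v)=-c\eta S$ with $S=\sigma/(1-2c\eta\sigma)$. In the time $t'=\eta\tau$, System \eqref{dde} is
\begin{equation}\label{scaled}
\dot z=S(t')-\int_0^1b(r)S(t'-Lr)\,dr,\qquad \dot\sigma=(1-\eta\sigma)(1+c\eta S)-e^z .
\end{equation}
It depends smoothly on $\eta$ up to $\eta=0$, where it becomes a Toda oscillator with memory,
\begin{equation}\label{toda}
\dot z=\sigma(t')-\int_0^1b(r)\sigma(t'-Lr)\,dr,\qquad \dot\sigma=1-e^z .
\end{equation}
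The characteristic function of \eqref{toda} is
\[
\Delta(\lambda)=\lambda^2+1-\hat b(L\lambda),\qquad \hat b(\zeta)=\int b(r)e^{-\zeta r}\,dr .
\]
To frequencies $\omega_1,\dots,\omega_n$ we associate the sets
\begin{gather*}
F_1=\{\omega_j\},\qquad F_2=\{\omega_j+\omega_k:\ j\le k\}\cup\{|\omega_j-\omega_k|:\ j<k\},\\
F_3=\{\omega_j+\omega_k-\omega_l:\ j,k,l\text{ distinct}\}.
\end{gather*}

\begin{lemma}\label{lem:roots}
For all large $L$ outside a countable set, there are a smooth kernel $b$ and rationally independent $\omega_1,\dots,\omega_n$ such that $b\to b_*$ in $C^{0,\beta}$ and $\omega\to\mathbf 1$ as $L\to\infty$, and
\begin{itemize}
\item[(i)] the zeros of $\Delta$ with $\re\lambda\ge0$ are exactly $\pm i\nu$, $\nu\in F_1\cup F_3$;
\item[(ii)] $\Delta'(i\nu)\in i\R\setminus\{0\}$ for $\nu\in F_1$, and $\re\Delta'(i\nu)\ne0$ for $\nu\in F_3$;
\item[(iii)] $\Delta(i\nu)=1-\nu^2$ for $\nu\in F_2$.
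\end{itemize}
\end{lemma}

The proof is in the Appendix. We shall move the zeros associated with $F_3$ slightly to the left. The corresponding modes are then weakly damped and almost resonant, and they produce large terms of degree five with signs that we can choose.

\subsection{The Coefficients of the Normal Form}\label{sub:nf}

Suppose that the only zeros of $\Delta$ with $\re\lambda\ge0$ are simple zeros $\pm i\omega_k$, with rationally independent $\omega_k$. Let $\mathcal A$ be the algebra of polynomials in $Z,\bar Z$ truncated after degree five. Let $\D$ be the derivative along \eqref{nf}, acting on $\mathcal A$. The Taylor polynomials of $z$ and $\sigma$ on the center manifold satisfy \eqref{toda} in $\mathcal A$, with $d/dt'$ replaced by $\D$ and a delay $s$ by $e^{-s\D}$.

We write $Z_{-k}=\bar Z_k$ and $\omega_{-k}=-\omega_k$. The \emph{frequency} of a monomial $\prod_h Z_{k_h}$ is $\sum_h\omega_{k_h}$, and the monomial is \emph{resonant} if its frequency lies in $\pm F_1$. Multiplying each $Z_k$ by a polynomial in $R$ with nonzero constant term preserves the form \eqref{nf}. We use this freedom, also at nearby parameters, to impose that
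\begin{equation}\label{normal}
\text{the resonant part of $\sigma$ is }-2\sum_k\re(Z_k/\lambda_k).
\end{equation}
Define
\[
G(\nu)=\frac{\nu^2}{\Delta(i\nu)},\qquad C(\nu_1,\nu_2,\nu_3)=2+G(\nu_1+\nu_2)+G(\nu_1+\nu_3)+G(\nu_2+\nu_3).
\]
Note that $G(0)=0$ and $G(-\nu)=\overline{G(\nu)}$.

\begin{lemma}\label{lem:coef}
Assume that $\omega_j^2/\Delta'(i\omega_j)=-iD_j$ with $D_j$ real.
\begin{itemize}
\item[(i)] We have $\re A_{jj}=\frac12D_j\im G(2\omega_j)$ and, for $k\neq j$,
\[
\re A_{jk}=D_j\im[G(\omega_j+\omega_k)+G(\omega_j-\omega_k)].
\]
\item[(ii)] Assume also that $G$ is real on $F_2$. For distinct $j,k,l$ put
\[
I_{jk;l}=C(\omega_j,\omega_k,-\omega_l)^2\,\im G(\omega_j+\omega_k-\omega_l).
\]
Then
\begin{equation}\label{B}
\re B_j(R)=D_j\sum_{k<l,\ k,l\ne j}\big(I_{jk;l}+I_{jl;k}-I_{kl;j}\big)R_kR_l+B_j^0(R),
\end{equation}
where $B^0$ depends only on finitely many values and derivatives of $\Delta$ at points $i\nu$ with $\nu\notin\pm F_3$.
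\end{itemize}
\end{lemma}

\pf Put $q=e^z-1=-\D\sigma$ and $\psi(q)=\ln(1+q)-q=-\frac12q^2+\frac13q^3-\cdots$. Differentiating the first equation of \eqref{toda} gives
\begin{equation}\label{q}
\Delta(\D)q=-\D^2\psi(q).
\end{equation}
Let $q_h$ and $\psi_h$ be the parts of degree $h$. With sums over indices in $\{\pm1,\dots,\pm n\}$, we find successively
\begin{gather*}
q_1=\sum Z_j,\qquad q_2=-\tfrac12\sum G(\omega_j+\omega_k)Z_jZ_k,\\
\psi_3=-q_1q_2+\tfrac13q_1^3=\tfrac16\sum C(\omega_j,\omega_k,\omega_l)Z_jZ_kZ_l .
\end{gather*}
The coefficient of $Z_jR_k$ on the left of \eqref{q} is $\Delta'(i\omega_j)A_{jk}$. On the right it is $\omega_j^2C(\omega_j,\omega_k,-\omega_k)$ for $k\ne j$, and half of this for $k=j$. This proves (i).

Each nonresonant coefficient of $q_3$, of frequency $\nu$, is $G(\nu)$ times that of $\psi_3$. The resonant ones are fixed by \eqref{normal} and $A$. Thus, for $\nu=\omega_j+\omega_k-\omega_l\in F_3$, the value $G(\nu)$ enters $q_3$ only through
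\[
Y=G(\nu)\,C(\omega_j,\omega_k,-\omega_l)\,Z_jZ_k\bar Z_l
\]
and its conjugate. In degree five, $\Delta'(i\omega_j)Z_jB_j$ equals $\omega_j^2$ times the part of $\psi_5$ of frequency $\omega_j$, plus terms determined by $A$ and by derivatives of $\Delta$ at $i\omega_j$. The terms of $\psi_5$ that involve $q_3$ or $q_4$ are
\[
q_1^2q_3-q_2q_3-q_1q_4 .
\]
Only monomials of $q_4$ with frequency in $\pm F_2\cup\{0\}$ contribute to the resonant part. Their dependence on $Y$ comes from the term $-q_1q_3$ in $\psi_4$, and is given by $-G(\nu+\omega_h)YZ_h$. Hence a resonant product $YZ_hZ_{h'}$ appears in $\psi_5$ with the coefficient
\[
2+G(\omega_h+\omega_{h'})+G(\nu+\omega_h)+G(\nu+\omega_{h'})=C(\nu,\omega_h,\omega_{h'}),
\]
and similarly for $\bar Y$. The products with frequency in $F_1$ are $Y\bar Z_kZ_l$, $Y\bar Z_jZ_l$ and $\bar YZ_jZ_k$. They are multiples of $Z_jR_kR_l$, $Z_kR_jR_l$ and $Z_lR_jR_k$. Since $G$ is real and even on $\pm F_2$, the coefficient equals $C(\omega_j,\omega_k,-\omega_l)$ in all three cases. The first two products contain $G(\nu)$ and the third contains $\overline{G(\nu)}$. Taking real parts gives \eqref{B}. \qed

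\subsection{Proof of Theorem \ref{th:univ}}\label{sub:end}

Take $b$ and $\omega$ from Lemma~\ref{lem:roots}. By (iii), $G(\nu)=\nu^2/(1-\nu^2)$ on $F_2$. So $C(\omega_j,\omega_k,-\omega_l)\to2-\frac43=\frac23$ as $L\to\infty$. We fix $L$ so large that these numbers are nonzero, $|\omega-\mathbf 1|<\ep_1$, and the profile $P$ satisfies the inequalities of the theorem.

The functions $r^he^{-iL\nu r}$ are linearly independent. Therefore finitely many values and derivatives of $\Delta$ at points $i\nu$, $\nu\ge0$, can be varied independently by adding to $b$ real functions from a fixed finite-dimensional subspace of $C_c^\infty(0,1)$; at $\nu=0$ they remain real. Under small such changes, the zeros with $\re\lambda<0$ stay in the left half-plane.

\medskip
\noindent{\bf First step: the terms of degree five.} Choose real numbers $t_\nu$, $\nu\in F_3$. For large $\ell$, change $b$ by $O(1/\ell)$ so that
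\[
\Delta(i\nu)=\frac{\Delta'(i\nu)}{\ell\,(1+it_\nu)},\qquad \nu\in F_3 .
\]
We keep fixed $\Delta'$ on $iF_3$, $\Delta$ and $\Delta'$ on $iF_1\cup iF_2$, and all the data on which $B^0$ depends. The zero $i\nu$, $\nu\in F_3$, moves to $i\nu-[\ell(1+it_\nu)]^{-1}+O(\ell^{-2})$, which has negative real part. So Lemma~\ref{lem:coef} applies. Moreover
\[
\ell^{-1}\im G(\nu)=\nu^2\,\frac{t_\nu\re\Delta'(i\nu)-\im\Delta'(i\nu)}{|\Delta'(i\nu)|^2},
\]
and by Lemma~\ref{lem:roots}(ii) this takes any prescribed value for a suitable $t_\nu$ independent of $\ell$. For each triple $\{j,k,l\}$, the numbers $I_{jk;l},I_{jl;k},I_{kl;j}$ enter three coefficients in \eqref{B}, up to the nonzero factors $D_j,D_k,D_l$, through the invertible matrix
\[
\begin{pmatrix}1&1&-1\\1&-1&1\\-1&1&1\end{pmatrix}.
\]
Thus we can choose the $t_\nu$ so that $\ell^{-1}\re B=f^{(2)}+\ell^{-1}B^0$. We fix $\ell$ so large that \eqref{target} holds and $P$ still satisfies the required inequalities.

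\medskip
\noindent{\bf Second step: admissibility.} At this kernel $\re\lambda=0$, and $\re A=0$ by Lemma~\ref{lem:coef}(i). We embed it in an affine family with $n+n^2$ parameters. The first $n$ parameters change $\Delta(i\omega_j)$ by $-e_j\Delta'(i\omega_j)$, so that $\p\lambda_j/\p e_k$ is the identity matrix. The other $n^2$ parameters change the $n^2$ numbers $\im\Delta(i\nu)$, $\nu\in F_2$, and leave $\Delta$ and $\Delta'$ fixed on $iF_1$. They do not move the $\lambda_j$, and they vary the numbers $\im G(\nu)$, $\nu\in F_2$, independently. By Lemma~\ref{lem:coef}(i), the linear map from these numbers to $\re A$ is invertible. The Jacobian of $e\mapsto(\re\lambda,\re A)$ is therefore block triangular and invertible.

\medskip
\noindent{\bf Third step: return to the model.} Lemma~\ref{lem:unfold} applies to \eqref{scaled}. For small $\eta>0$, Lemma~\ref{lem:red} transfers the manifold $\M$ and the stability of the steady state to \eqref{model}. The original time satisfies $dt'/dt=\eta\gamma(v)$, and $\gamma(v)=1+O(\eta)$ in $C^1(\M)$. Hence \eqref{real1} holds with $\kappa=\eta/m$. Finally, $v=\bar v(1-\eta\sigma)$ and $\lambda_k$ is close to $i$, so \eqref{normal} gives \eqref{real2} with $\kappa'=2\bar v\eta\sqrt\delta$. \qed

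\section{Arbitrary Dynamics in the Discrete Model}\label{sec:disc}

The same conclusion holds for \eqref{disc}, even if proliferation increases and self-renewal decreases along the lineage.

\begin{theorem}\label{th:disc}
Let $\frac12<a<1$. For every $(M,X)$ and every $\ep>0$ there are $N$, $\mu>0$ and
\[
0<p_0<p_1<\dots<p_N,\qquad a=a_0>a_1>\dots>a_N>0
\]
such that System \eqref{disc} realizes $X$ with accuracy $\ep$, while its positive steady state is locally exponentially stable. In particular, it can have a chaotic attractor as in Corollary~\ref{cor:chaos}.
\end{theorem}

\pf We keep $L$, $\ell$ and the admissible family of profiles $P=P_e$ from Section~\ref{sub:end}.

\medskip
\noindent{\bf First step: the parameters.} Fix $J>\max P'/P$ and define a grid $0=y_0<\dots<y_N=1$ by $\exp(Jy_j)=1+j(\exp J-1)/N$. Set $a_0=a$ and
\[
p_j=P(y_j),\qquad h_j=L(y_j-y_{j-1}),\qquad a_j=a\Big(1-\frac{\eta}{h_jp_j}\Big)\ \ (j\ge1),\qquad \mu=\eta^2 .
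\]
The steps $h_j$ are of order $1/N$, and
\[
\frac{h_{j+1}p_{j+1}}{h_jp_j}=1-\Big(J-\frac{P'(y_j)}{P(y_j)}\Big)\frac{h_j}L+O(N^{-2})<1
\]
for large $N$. So the parameters are ordered as stated when $\eta>0$ is small.

Put $U_j=u_j/\bar u_j$, $v=\bar v(1-\eta\sigma)$, $\Sigma=\sigma/(1-c\eta\sigma)$ and $\Gamma_j=(1-a_js)/(1-a_j\bar s)=1+O(\eta\sigma)$, where $\bar s=1/(2a)$. In the time $\eta t$, System \eqref{disc} is
\[
\dot U_0=cp_0\Sigma U_0,\qquad \dot U_j=\frac{\Gamma_{j-1}U_{j-1}-U_j}{h_j}+c\Big(p_j-\frac\eta{h_j}\Big)\Sigma U_j,\qquad \dot\sigma=1-\eta\sigma-\Gamma_NU_N .
\]
This is smooth in $\eta$, and at $\eta=0$ it reads
\begin{equation}\label{disc0}
\dot U_0=cp_0\sigma U_0,\qquad U_{j-1}=U_j+h_j(\dot U_j-cp_j\sigma U_j),\qquad U_N=1-\dot\sigma .
\end{equation}

\medskip
\noindent{\bf Second step: the spectrum.} In the linearization of \eqref{disc0}, with time dependence $e^{\lambda t}$, the quantities $V_j=cp_j\sigma-\dot U_j$ satisfy
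\[
V_N=(\lambda^2+1)\sigma,\qquad V_{j-1}=(1+h_j\lambda)V_j-c(p_j-p_{j-1})\sigma,\qquad V_0=0 .
\]
So the characteristic polynomial is a constant multiple of $\Xi_N(\lambda)=\Delta_N(\lambda)\prod_j(1+h_j\lambda)$, where
\[
\Delta_N(\lambda)=\lambda^2+1-\sum_{j=1}^Nc(p_j-p_{j-1})\prod_{k=j}^N(1+h_k\lambda)^{-1}.
\]
As $N\to\infty$, $\Delta_N\to\Delta$ and $\Xi_N\to e^{L\lambda}\Delta$, locally uniformly in $(\lambda,e)$. Zeros with $\re\lambda\ge0$ satisfy $|\lambda^2+1|<1$. By Hurwitz's theorem, for large $N$ and small $e$ there is one simple eigenvalue near each $\pm i\omega_k$, and all the others have negative real part.

\medskip
\noindent{\bf Third step: the normal form.} We impose \eqref{normal} and eliminate the $U_j$ from \eqref{disc0}. The Taylor polynomial of $\sigma$ then satisfies, in $\mathcal A$,
\begin{equation}\label{formal}
(\D-cp_0\sigma)\,\mathcal S_N\,(1-\D\sigma)=0,\qquad \mathcal S_N=\prod_{j=1}^N\big[1+h_j(\D-cp_j\sigma)\big],
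\end{equation}
with the factor $j=1$ on the left. The operator $\mathcal S_N$ is Euler's scheme, from $y=1$ to $y=0$, for the linear equation
\[
\p_yU=-L\,(\D-cP(y)\sigma)\,U
\]
in the finite-dimensional space $\mathcal A$. It converges to the exact solution operator $\mathcal S$, locally uniformly for complex $(\D,\sigma,e)$, hence with all derivatives. Equation \eqref{formal} with $\mathcal S$ in place of $\mathcal S_N$ is satisfied by the solutions of \eqref{toda}, by the computation of Lemma~\ref{lem:red}.

Equation \eqref{formal} says that $\Xi_N(\D)\sigma$ equals an expression at least quadratic in $\sigma$. It is solved degree by degree. Consider a monomial on which the linear part of $\D$ has the eigenvalue $\lambda$. If the monomial is nonresonant, its coefficient in $\sigma$ is obtained from terms of lower degree on dividing by $\Xi_N(\lambda)$. If it is $Z_k$ times a monomial in $R$, its coefficient in $\sigma$ is prescribed by \eqref{normal}. The equation then gives the corresponding coefficient of $\Lambda_k$, on dividing by the divided difference of $\Xi_N$ at $\lambda_k$ and $\lambda$. The same recursion holds for $\mathcal S$. There, no divisor vanishes for small $e$, because the $\pm i\omega_k$ are simple and are the only imaginary zeros of $\Delta$ at $e=0$. Therefore $\lambda_k$, $A$ and $B$ converge, in $C^1$ as functions of $e$, to those of \eqref{toda}.

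By the inverse function theorem, there are $e_N\to0$ at which $(\re\lambda,\re A)$ vanishes and has an invertible derivative. For large $N$, condition \eqref{target} and the nonresonance condition up to order ten hold at $e_N$. Fix such an $N$ and apply Lemma~\ref{lem:unfold} with the origin of parameters at $e_N$. Formula \eqref{real2} follows as in Section~\ref{sub:end}. \qed

\section{Final Remarks}\label{sec:final}

It was argued in \cite{DMPZ} that regulation of the progenitors stabilizes the lineage. Theorem~\ref{th:convex} confirms this globally for convex profiles, with no bound on the delay. For other profiles the same regulation is what permits chaos. Indeed, if $g$ does not depend on $v$ and $\alpha'<0$, System \eqref{model} reduces to $w'=\alpha(v)w$, $v'=\mathrm{const}\cdot w(t-T)-\mu v$. This is a monotone cyclic feedback system, to which the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell applies \cite{MPS}.

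The results also bear on the choice between discrete and continuous maturation. Both classes of models produce every pattern of amplitude modulation in the sense of Definition~\ref{def}. Such a pattern in the mature cell count cannot, without information on the parameters, decide between them.

Theorems~\ref{th:univ} and~\ref{th:disc} are structural statements. The construction uses long lineages and long-lived mature cells, and the oscillations are small. We have not estimated $T$ or $N$, and we do not claim that chaos occurs at physiological parameter values. It would be interesting to find the smallest number of compartments that allows it. It also remains open whether Theorem~\ref{th:convex} has an analogue for the discrete model, or for maturation rates which are not of the product form \eqref{sep}.

\appendix
\section{Appendix: Proof of Lemma \ref{lem:roots}}

We add to $b_*$ a finite number of modulated windows $\chi(r)e^{iL\nu r}$, with complex $\chi\in C_c^\infty(0,1)$. Such a term contributes $\hat\chi(L(\lambda-i\nu))$ to $\hat b(L\lambda)$, and $\hat\chi$ decays faster than any power in $\re\zeta\ge-1$. An integration by parts gives $\hat b_*,\hat b_*'=O(1/|\zeta|)$ in the same half-plane. Fix $C_*>0$ such that $|L\hat b_*(L\lambda)|\le C_*$ for $\re\lambda\ge0$, $|\lambda|\ge\frac12$.

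\medskip
\noindent{\bf First step: three windows.} Let $\chi_3\in C_c^\infty(0,1)$ be a probability density. The only zero of $1-\hat\chi_3$ in $\re\zeta\ge0$ is $\zeta=0$, and $\hat\chi_3'(0)$ is real and nonzero.

We need a window $\chi_1$ with the same zero set, but with $\hat\chi_1'(0)\in i\R\setminus\{0\}$. The function
\[
\frac{\zeta\,(\zeta+e^{i\pi/4})^2}{(\zeta+1)^3}
\]
has derivative $i$ at $0$. It equals $1-\hat\chi$, where $\chi$ is a polynomial times $e^{-r}$ on $(0,\infty)$. Approximate $\chi$ in $L^1((1+r)dr)$ by $\tilde\chi\in C_c^\infty(0,\infty)$ with the same moments of orders $0$ and $1$. On $\re\zeta\ge0$, the function $(1+1/\zeta)(1-\hat{\tilde\chi})$ is then uniformly close to $(\zeta+e^{i\pi/4})^2/(\zeta+1)^2$, which is bounded away from zero. We take $\chi_1(r)=J\tilde\chi(Jr)$, with $J$ so large that the support lies in $(0,1)$.

Finally let $\chi_0(r)=2C_*J\chi_3(Jr)$. We have $|\hat\chi_0|\le2C_*$ on $\re\zeta\ge0$, and $\hat\chi_0\to2C_*$ locally uniformly as $J\to\infty$. So for large $J$
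\begin{equation}\label{chi0}
|\zeta+\hat\chi_0(\zeta)|\ge C_*\qquad\text{for }\re\zeta\ge0 .
\end{equation}

\medskip
\noindent{\bf Second step: the kernel.} Fix $\beta<\beta'<1$ and rationally independent numbers $x_1,\dots,x_n$. Put
\[
\varrho=L^{-\beta'},\qquad \omega_k=1+\varrho x_k .
\]
The $\omega_k$ are rationally independent except for countably many $L$. The elements of $F=F_1\cup F_3$ have the form $\nu=1+\varrho x_\nu$, with distinct nonzero constants $x_\nu$. The numbers $\pm\nu$, $\nu\in\{1\}\cup F\cup F_2$, are at mutual distances at least a constant times $\varrho$. Since $L\varrho=L^{1-\beta'}$, a window placed at one of them has a \emph{negligible} effect at the others, that is, $O(L^{-h})$ for every $h$.

Let $\chi_\nu=\chi_1$ for $\nu\in F_1$ and $\chi_\nu=\chi_3$ for $\nu\in F_3$. We set
\[
b(r)=b_*(r)+2\re\Big[\frac2{iL}\chi_0(r)e^{iLr}+\sum_{\nu\in F}(1-\nu^2)\chi_\nu(r)e^{iL\nu r}+\sum_{\nu\in F\cup F_2}\varphi_\nu(r)e^{iL\nu r}\Big].
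\]
The corrections $\varphi_\nu$ belong to a fixed two-dimensional complex space of windows, on which $\varphi\mapsto(\hat\varphi(0),\hat\varphi'(0))$ is bijective. They are determined by
\[
\begin{array}{lll}
\hat b(iL\nu)=1-\nu^2,&\quad \hat b'(iL\nu)=(1-\nu^2)\hat\chi_\nu'(0),&\quad\nu\in F,\\[1mm]
\hat b(iL\nu)=0,&\quad\hat b'(iL\nu)=0,&\quad\nu\in F_2 .
\end{array}
\]
Up to negligible terms, this linear system is $\hat\varphi_\nu(0)=-\hat b_*(iL\nu)$, $\hat\varphi_\nu'(0)=-\hat b_*'(iL\nu)$. So it has a solution $\varphi_\nu=O(1/(L\nu))$.

The three types of terms in $b-b_*$ have $C^{0,\beta}$ norms $O(L^{\beta-1})$, $O(\varrho L^\beta)$ and $O((L\nu)^{\beta-1})$. All of them tend to zero. Statement (iii) holds by construction. For $\nu\in F$ we have
\[
\Delta(i\nu)=0,\qquad \Delta'(i\nu)=2i\nu-L(1-\nu^2)\hat\chi_\nu'(0).
\]
Since $L|1-\nu^2|\to\infty$, this gives (ii).

\medskip
\noindent{\bf Third step: there are no other zeros.} Suppose that, along a sequence $L\to\infty$, there is a zero $\lambda\notin iF$ with $\re\lambda\ge0$ and $\im\lambda\ge0$. Since $|\lambda^2+1|\le\int b\to\int b_*<1$, it is bounded and bounded away from $0$. In such a region, and down to $\re\lambda=-1/L$,
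\begin{equation}\label{approx}
\Delta(\lambda)=\lambda^2+1-\sum_{\nu\in F}(1-\nu^2)\hat\chi_\nu(L(\lambda-i\nu))+O(1/L).
\end{equation}
Hence $\lambda=i+O(\varrho)$, and we may assume that $(\lambda-i)/\varrho$ converges.

Suppose the limit is $ix_\nu$ for some $\nu\in F$, and put $\zeta=L(\lambda-i\nu)$. Dividing \eqref{approx} by $1-\nu^2$ gives $1-\hat\chi_\nu(\zeta)\to0$, and thus $\zeta\to0$. On the other hand, $\Delta(i\nu+\zeta/L)/(1-\nu^2)$ converges to $1-\hat\chi_\nu(\zeta)$ uniformly on $|\zeta|\le1$. By Hurwitz's theorem it has just one zero near $0$, which is $\zeta=0$. So $\lambda=i\nu$, a contradiction.

For any other limit, the windows placed at $F\cup F_2$ are negligible at $\lambda$. Then \eqref{approx} gives $\lambda=i+\zeta/L$ with $\zeta$ bounded, and
\[
0=L\Delta(\lambda)=2i\,[\zeta+\hat\chi_0(\zeta)]-L\hat b_*(L\lambda)+o(1).
\]
By \eqref{chi0}, the right-hand side has modulus at least $C_*-o(1)$. This contradiction proves (i). \qed

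\end{document}
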